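# Identities between Modular Graph Functions at Every Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives closed formulas for identities between modular graph functions of arbitrary weight and arbitrarily high loop order. They come from Coulomb gas integrals on the torus, expanded in Feynman graphs and continued to a fractional number of particles. For half a particle, the sum over all graphs equals a ratio of Gamma functions. This reduces the function $D_w$, for every $w\ge3$, to graphs with fewer loops and odd zeta values. Two further families follow from the same gas. Together with one known two-loop relation, their first terms give the four identities of weights four and five proven by D'Hoker and Green. A gas with several layers yields $\lfloor (w-1)/2\rfloor$ independent combinations of weight $w$ which are constant, with top loop orders $w-1,w-3,\dots$.

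## 1 Introduction

A modular graph function is the Feynman integral of a graph for a massless scalar field on a torus. Such functions appear in the low energy expansion of genus-one closed string amplitudes [1, 2]. The *weight* $w$ of a graph is its number of edges. Graphs of equal weight satisfy identities which mix different loop orders.

At one loop there is only the Eisenstein series $E_w$. At two loops, D'Hoker, Green and Vanhove found one linear identity at each odd weight [2]. They also conjectured identities for the three- and four-loop functions $D_4$, $D_5$, $D_{3,1,1}$ and $D_{2,2,1}$. The first was proven in [3]. D'Hoker and Green then proved all four, using a sieve algorithm and holomorphic subgraph reduction [4].

Later work has mostly proceeded one weight at a time. D'Hoker and Kaidi obtained all identities of weight six and the dihedral identities of weight seven [5]. Gerken gave basis decompositions for modular graph forms of total modular weight at most twelve [6]. Graphs may also be converted, order by order, into iterated Eisenstein integrals [7, 8, 9]. There the integration constants require separate calculations at the cusp, which are the main obstacle at high weight [9]. Basu obtained infinite families by gluing graphs onto three seed identities of weights four and five [10]. To our knowledge, none of these works gives a reduction formula for $D_w$ that holds for all $w$.

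The goal of this paper is to give such formulas. We sum all graphs with explicit rational coefficients, which are those of a Coulomb gas of $N$ particles. The coefficients are polynomials in $N$, so $N$ need not be an integer. The sum simplifies at $N=\frac12$, at $N=\frac32$, and to first order at $N=0$. This gives three infinite families of identities, in which we determine all the constants. A gas with several species gives a number of identities which grows linearly with the weight. These we prove up to additive constants.

The tools come from conformal field theory. The Coulomb gas is that of Dotsenko and Fateev [11], and continuation in the number of particles was used in Liouville theory by Goulian and Li [13]. Our differential equation is a version of the Knizhnik–Zamolodchikov–Bernard heat equation, whose contour integral solutions were given by Felder and Varchenko [14]. Its closed string form for $N=1$ appears in [8]. Its truncation at half-integer $N$ parallels the null vector equations for torus one-point functions [15]. Holomorphic integrals with the layered structure used below appear in [16]. For $N=1$, the behavior at the cusp was determined in [17, 18]. What is new here is the use of fractional particle numbers within the graph expansion, and the resulting identities.

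The paper is organized as follows. Section 2 defines the sums over graphs. Section 3 states the theorems and the two lemmas behind them, and illustrates them at low weight. Sections 4 and 5 prove the lemmas, and sections 6 and 7 prove the theorems. Section 8 discusses what remains open. An appendix lists the graph data used in the illustration.

## 2 Modular graph functions and Coulomb gases

### 2.1 Review of modular graph functions

Let $\Lambda=\mathbb Z+\tau\mathbb Z$, with $\tau_2=\operatorname{Im}\tau>0$. Write $z=\alpha+\beta\tau$ on $\mathbb C/\Lambda$. All integrals over points of the torus use the measure $d\alpha\,d\beta$, of total mass one. The Green function is
$$
G(z)={\sum_{p\in\Lambda}}'\frac{\tau_2}{\pi|p|^2}\,e_p(z),\qquad e_p(z)=e^{\pi(p\bar z-\bar pz)/\tau_2},
$$
where the prime omits $p=0$.

Our graphs may have multiple edges and may be disconnected. They have no isolated vertices and no edge from a vertex to itself. We denote by $V$ the number of *all* vertices, including bivalent ones, and by $d_v$ the valence of $v$. If $\nu_{ij}$ edges join the vertices $i$ and $j$, then
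$$
C_\Gamma=\int\prod_{i<j}G(z_{ij})^{\nu_{ij}},\qquad z_{ij}=z_i-z_j .
$$
The symmetry factor $\operatorname{Sym}\Gamma$ is $\prod_{i<j}\nu_{ij}!$ times the number of vertex permutations preserving the $\nu_{ij}$.

The function $C_\Gamma$ vanishes if $\Gamma$ has a bridge. It factorizes if $\Gamma$ is disconnected or has a cut vertex. The remaining graphs are called irreducible. The graph of $C_{a_1,\dots,a_R}$ consists of two vertices joined by $R$ paths of lengths $a_1,\dots,a_R$. In particular $D_w=C_{1,\dots,1}=\int G^w$ has $w-1$ loops. The triangle with edge multiplicities $a,b,c$ gives $D_{a,b,c}$, and the cycle of length $w$ gives $E_w$.

Set $\nabla=2i\tau_2^2\partial_\tau$ and $L=2\pi\tau_2$. We use three known facts.

**(A)** [1, 19] Near the cusp, $C_\Gamma$ is a finite sum $\sum_k\tau_2^k\varphi_k(q,\bar q)$, where $q=e^{2\pi i\tau}$ and the $\varphi_k$ are convergent power series. Setting $q=\bar q=0$ gives its *Laurent polynomial* $\widehat C_\Gamma$. This operation commutes with products and with $\nabla$.

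**(B)** [4, Lemma 1] A modular function $F$ of polynomial growth which satisfies $\nabla^kF=0$ for some $k\ge1$ is constant.

**(C)** [4] For $w\ge2$, $\widehat E_w$ is a combination of $L^w$ and $L^{1-w}$, and
$$
\nabla^wE_w=\frac{(2w-1)!}{(w-1)!}\,\mathcal G_{2w},\qquad \mathcal G_{2w}={\sum_{p\in\Lambda}}'\frac{\tau_2^{2w}}{\pi^wp^{2w}} .
$$

### 2.2 Fractional numbers of particles

Take $N_i$ particles of species $i$, and a symmetric matrix $A$ of couplings between species. For particles $a,b$, let $A_{ab}$ be the coupling of their species. Define
$$
Z=\int e^S,\qquad S=s\sum_{a<b}A_{ab}\,G(z_{ab}).
$$
The integral converges for small $|s|$. Expanding the exponential gives
$$
Z=1+\sum_\Gamma s^w\frac{C_\Gamma}{\operatorname{Sym}\Gamma}\ \sum_\phi\ \prod_{\text{edges }vv'}A_{\phi(v)\phi(v')}\prod_i(N_i)_{k_i}. \tag{2.1}
$$
Here $\phi$ assigns a species to each vertex, $k_i$ is the number of vertices of species $i$, and $(N)_k=N(N-1)\cdots(N-k+1)$. For complex $N_i$ we *define* $Z$ by (2.1), as a formal power series in $s$.

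We may also insert a function of a fixed number of particles, summed over all choices of these particles from prescribed species. Each Taylor coefficient is again a polynomial in the $N_i$. A linear relation with polynomial coefficients between such series therefore holds for all complex $N_i$ once it holds for all positive integers. This is the only continuation we use.

### 2.3 The neutral gas

Fix one particle at the origin, as translation invariance allows, and add $N$ particles with
$$
S=2s\sum_{a<b}G(z_{ab})-2Ns\sum_aG(z_a). \tag{2.2}
$$
At most one vertex of a graph can sit at the origin, so (2.1) becomes
$$
Z_N(s)=1+\sum_\Gamma(2s)^w\,\frac{C_\Gamma}{\operatorname{Sym}\Gamma}\,(N)_{V-1}\Big[N-V+1+\sum_v(-N)^{d_v}\Big]. \tag{2.3}
$$

### 2.4 The layered gas

Take species $i=1,\dots,n$, called layers, with
$$
A_{ii}=2,\qquad A_{i,i\pm1}=-1,\qquad N_i=i/n, \tag{2.4}
$$
and all other couplings zero. We denote the series (2.1) by $Y_n(s)$. Note that $Y_2=Z_{1/2}$.

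To exhibit the dependence on $n$, define
$$
Q_\Gamma(n)=\sum_\phi\ \prod_{\text{edges }vv'}A_{\phi(v)\phi(v')}\prod_v\phi(v),
$$
where we temporarily allow edges from a vertex to itself. This quantity is multiplicative over connected components.

If $\Gamma$ is connected, the labels in a nonzero term fill an interval. Write $\phi=x-h$, where $x$ is the largest label. There are finitely many possible $h$. For each of them we may sum over all $x=1,\dots,n$, since a term vanishes when its interval contains $0$. Hence $Q_\Gamma$ is a polynomial and $Q_\Gamma(0)=0$.

The falling factorials in (2.1) count injective maps. By inclusion and exclusion, the sum over $\phi$ in (2.1) therefore equals
$$
\sum_\varpi\mu(\varpi)\,n^{-|\varpi|}\,Q_{\Gamma/\varpi}(n). \tag{2.5}
$$
Here $\varpi$ runs over partitions of the vertices, $|\varpi|$ is the number of blocks, and $\Gamma/\varpi$ is obtained by merging each block. The Möbius function $\mu$ equals $1$ on the finest partition. Each Taylor coefficient of $Y_n$ is thus a Laurent polynomial in $n$, and we define
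$$
F_{w,m}=\text{coefficient of }s^wn^{1-2m}\text{ in }Y_n(s).
$$
This is an explicit rational combination of modular graph functions of weight $w$.

## 3 Strategy

The constants in our identities are generated by
$$
g(x)=\frac{\Gamma(1-x)}{\Gamma(1+x)}=\exp\Big(2\gamma_Ex+\sum_{r=3,5,\dots}\frac{2\zeta(r)}r\,x^r\Big).
$$
Euler's constant $\gamma_E$ cancels from every formula below.

### Theorem 1

*The following identities hold for all $\tau$. The first two are identities of formal power series in $s$, with $Z_N$ given by (2.3):*
$$
Z_{1/2}(s)=\frac{g(s/2)}{g(s)^{1/2}}, \tag{3.1}
$$
$$
\frac{Z_{3/2}(s)}{Z_{3/2}(-s)}=\frac{g(s/2)\,g(3s/2)^3}{g(s)^2\,g(3s)}. \tag{3.2}
$$
*The third holds for every $w\ge2$, with the sum over all graphs of weight $w$:*
$$
2^w\sum_\Gamma(-1)^{V-1}(V-1)!\,\frac{C_\Gamma}{\operatorname{Sym}\Gamma}=(-1)^{w-1}(w-1)!\,E_w-\frac{1-(-1)^w}{w}\,\zeta(w). \tag{3.3}
$$

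The coefficient of $s^wD_w$ in $Z_{1/2}$ is $-\big(2^w-4(-1)^w\big)/(8\,w!)$, which is nonzero for $w\ge3$. Every other graph of weight $w$ has at most $w-2$ loops. So (3.1) expresses each $D_w$ with $w\ge3$ through graphs with fewer loops and a polynomial in odd zeta values.

### Theorem 2

*For every $n\ge1$, the series $Y_n(s)$ is independent of $\tau$. In particular, each $F_{w,m}$ is constant.*

*For $1\le m\le(w-1)/2$, every connected graph in $F_{w,m}$ has at most $w-2m+1$ loops. The irreducible graph $C_{m,m,1,\dots,1}$ of weight $w$ attains this bound and has a nonzero coefficient. These $\lfloor(w-1)/2\rfloor$ identities are therefore linearly independent, even after all reducible graphs are discarded.*

For odd $w$, the last of these identities has two loops, like those of [2]. The first has $w-1$ loops, like the identities for $D_4$ and $D_5$.

### 3.1 Strategy for proving the identities

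We differentiate the whole gas rather than individual graphs. Theorem 2 needs only one derivative and one integration by parts. Theorem 1 rests on two lemmas. The first controls the dependence on $\tau$.

### Lemma 1

*There are power series $\psi_0,\psi_1,\dots$ in $s$, with coefficients polynomial in $N$, such that $\psi_0=Z_N$ and*
$$
\nabla\psi_k=-s(2k+2)(2k+1-2N)\,\psi_{k+1}+sN(N+1)\sum_{m=2}^{k+1}(2m-1)\,\mathcal G_{2m}\,\psi_{k+1-m}. \tag{3.4}
$$
*If $s=0$ or $N=0$, then $\psi_k=\delta_{k,0}$.*

The second lemma fixes the integration constants. Let $T_N$ be the series (2.3) with $G$ replaced by $L(\beta^2-\beta+\frac16)$ for $0\le\beta\le1$, extended periodically. It is a power series in $sL$ with constant term $1$.

Let $\sigma_r$ be the polynomial with $\sigma_r(x)-\sigma_r(x-1)=x^r$ and $\sigma_r(0)=0$. Define
$$
v_r(N,\xi)=2\sigma_r(N)-\sigma_r(2N)-N+\sum_\pm\big[\sigma_r(N\pm\xi)-\sigma_r(\pm\xi)\big],
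$$
$$
\Phi_N(P^2)=\exp\sum_{r=3,5,\dots}\frac{2\zeta(r)}r\,s^r\,v_r\Big(N,\frac P{2s}\Big). \tag{3.5}
$$
Since $v_r$ is even in $\xi$ and has degree less than $r$ in $\xi$, $\Phi_N$ is a power series in $s$ and $P^2$.

### Lemma 2

*For every complex $N$,*
$$
\widehat Z_N=\Phi_N(\mathcal O_N)\,T_N,\qquad \mathcal O_N=8s\Big(\partial_L+\frac{N-\frac12}L+\frac{sN(N+1)}6\Big). \tag{3.6}
$$

Assign degree $1$ to $s$ and degree $-1$ to $L$. Then $\mathcal O_N$ has degree $2$, so (3.6) shows that $T_N$ is the degree zero part of $\widehat Z_N$.

### 3.2 Illustration at weights three, four and five

Using the table in appendix A, the coefficients of $s^3$ and $s^4$ in (3.1) give
$$
D_3=E_3+\zeta(3),\qquad D_4=24\,C_{2,1,1}+3E_2^2-18E_4 .
$$
At weight five put $C=C_{3,1,1}+C_{2,2,1}$. Then (3.1), the logarithm of (3.2), and (3.3) give, in this order,
$$
\begin{aligned}
D_5-20D_{3,1,1}-45D_{2,2,1}+180C-180E_5-10E_2D_3+60E_2E_3&=5\zeta(5),\\
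47D_5-380D_{3,1,1}+105D_{2,2,1}-180C-252E_5-470E_2D_3+1140E_2E_3&=711\zeta(5),\\
D_5-40D_{3,1,1}-60D_{2,2,1}+360C-396E_5-10E_2D_3+120E_2E_3&=3\zeta(5).
\end{aligned}
$$
The coefficients of the first three functions form an invertible matrix. Solving for them, and using the two-loop relation $C_{2,2,1}=\frac25E_5+\frac1{30}\zeta(5)$ of [2], we find
$$
\begin{aligned}
D_5&=60\,C_{3,1,1}+10E_2D_3-48E_5+16\zeta(5),\\
40D_{3,1,1}&=300\,C_{3,1,1}+120E_2E_3-276E_5+7\zeta(5),\\
10D_{2,2,1}&=20\,C_{3,1,1}-4E_5+3\zeta(5).
\end{aligned}
$$
Together with the formula for $D_4$, this is Theorem 1 of [4].

## 4 The differential equation

### 4.1 The Kronecker function

Put $c=\tau_2/\sqrt\pi$ and $\partial=c\,\partial_z$. We use Kronecker's doubly periodic function and its Fourier series [20], in the normalization
$$
\Omega(z,\eta)=c\,e^{2\pi ic\eta\beta}\,\frac{\vartheta_1'(0)\,\vartheta_1(z+c\eta)}{\vartheta_1(z)\,\vartheta_1(c\eta)}=\sum_{p\in\Lambda}\frac{e_p(z)}{\eta+p/c}=\frac1\eta+\sum_{k\ge1}\eta^{k-1}f_k(z).
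$$
It is meromorphic in $\eta$, with simple poles on $\Lambda/c$, and satisfies $\Omega(z,\eta+p/c)=e_{-p}(z)\Omega(z,\eta)$. We have $f_k(-z)=(-1)^kf_k(z)$. Near $z=0$, the functions $\Omega$, $f_1$ and $\partial\partial_\eta\Omega$ are $O(1/|z|)$, while $\partial_\eta\Omega$ and $f_2$ are bounded.

Let $\nabla$ act at fixed $\alpha,\beta,\eta$. Since $\nabla(p/c)=-\sqrt\pi\,\bar p$ and $\partial e_p=-\sqrt\pi\,\bar p\,e_p$, the Fourier series give
$$
\partial G=-f_1,\qquad\nabla G=-f_2,\qquad\nabla\Omega=\partial\partial_\eta\Omega. \tag{4.1}
$$
The Weierstrass function of the lattice $\Lambda/c$ is
$$
\wp(\eta)=\eta^{-2}+\sum_{m\ge2}(2m-1)\,\mathcal G_{2m}\,\eta^{2m-2}.
$$

### 4.2 Fay identities

We need three standard consequences of the Fay identity. The functions
$$
\begin{gathered}
\Omega(z_{12},\xi)\,\Omega(z_{23},\xi)\,\Omega(z_{31},\xi),\\
\big(\wp(\xi)-\wp(\eta)\big)\,\Omega(z_a,\xi)\,\Omega(z_a,\eta-\xi),\\
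\big(\wp(\xi)-\wp(\eta)\big)\,\Omega(z_{ab},\xi)\,\Omega(z_a,\eta-\xi)\,\Omega(z_b,\eta+\xi)
\end{gathered}
$$
are elliptic in $\xi$, and each has its only pole at $\xi=0$. Their residues there must vanish. The first gives
$$
f_1(z_{12})f_1(z_{13})+f_1(z_{21})f_1(z_{23})+f_1(z_{31})f_1(z_{32})=f_2(z_{12})+f_2(z_{23})+f_2(z_{31}). \tag{4.2}
$$
For the other two, write $\Omega_a=\Omega(z_a,\eta_a)$ and $\delta_a=\partial/\partial\eta_a$, and set all $\eta_a=\eta$ after differentiating. Then
$$
\begin{aligned}
\big[f_1(z_a)\delta_a-f_2(z_a)\big]\Omega_a&=\big[\tfrac12\delta_a^2-\wp(\eta)\big]\Omega_a,\\
\big[f_1(z_{ab})(\delta_a-\delta_b)-f_2(z_{ab})\big]\Omega_a\Omega_b&=\big[\tfrac12(\delta_a-\delta_b)^2-\wp(\eta)\big]\Omega_a\Omega_b .
\end{aligned} \tag{4.3}
$$

### 4.3 Proof of Lemma 1

Let $N$ be a positive integer and let $|s|$ be small. With $S$ as in (2.2), define
$$
\Psi(\eta)=\int e^S\prod_{a=1}^N\Omega(z_a,\eta).
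$$
We apply $\nabla$ under the integral, use (4.1), and integrate the term $\partial_a\delta_a\Omega_a$ by parts in $z_a$.

Both steps are legitimate. In each resulting term, the factors of order $1/|z|$ lie on the edges of a forest. Their product is therefore in $L^{3/2}$, while $e^S$ is in $L^3$, locally uniformly in $\tau$. Since $\delta_a\Omega_a$ is bounded, a circle of radius $r$ around a singular point contributes a boundary term $O(r^{1-O(|s|)})$, which tends to zero.

We have $-\partial_aS=2s\sum_{b\ne a}f_1(z_{ab})-2Nsf_1(z_a)$, and so
$$
\nabla\Psi=2s\int e^S\Big\{\sum_{a<b}\big[f_1(z_{ab})(\delta_a-\delta_b)-f_2(z_{ab})\big]-N\sum_a\big[f_1(z_a)\delta_a-f_2(z_a)\big]\Big\}\prod_a\Omega_a .
$$
Now use (4.3) and the identity $\sum_{a<b}(\delta_a-\delta_b)^2-N\sum_a\delta_a^2=-(\sum_a\delta_a)^2$. The result is
$$
\nabla\Psi=-s\big(\partial_\eta^2-N(N+1)\wp(\eta)\big)\Psi. \tag{4.4}
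$$

By the symmetry $z_a\to-z_a$, we may write $\Psi=\sum_{k\ge0}\eta^{2k-N}\psi_k$, with $\psi_0=Z_N$. The coefficient of $\eta^{2k-N}$ in (4.4) is (3.4), because
$$
(2k+2-N)(2k+1-N)-N(N+1)=(2k+2)(2k+1-2N).
$$
Each $\psi_k$ is a finite sum of insertions of the kind described in section 2.2, so (3.4) extends to all $N$. Finally, $\eta^N\Psi=1$ when $s=0$ or $N=0$. ∎

## 5 Laurent polynomials: proof of Lemma 2

Both sides of (3.6) are polynomial in $N$ at each order in $s$, so we take $N$ to be a positive integer. By (A) we may take $\tau$ purely imaginary. Throughout this section $(s,P)$ lies in a small polydisc about the origin, whose size depends only on $N$.

### 5.1 The gas on a long torus

Write $2\pi z=\theta+ix$ with $0\le x\le L$, and put $\ell(x,\theta)=-\log|1-e^{-x+i\theta}|^2$. The product formula for $\vartheta_1$ gives
$$
G=\frac{x^2}L-x+\frac L6+\ell(x,\theta)+\ell(L-x,\theta)+O(e^{-L}). \tag{5.1}
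$$
The error term does not affect Laurent polynomials.

The $N$ particles cut $[0,L]$ into gaps. Let $u_k$, for $k=0,\dots,N$, be the length of the gap with exactly $k$ particles above it. Then $\sum_ax_a=\sum_kku_k$ and $\sum_{a<b}|x_a-x_b|=\sum_kk(N-k)u_k$. The first three terms of (5.1) therefore contribute to $S$ the amount
$$
-\frac{2s}L\Big(\sum_kku_k\Big)^2+2s\sum_kk^2u_k-\frac{sL}6N(N+1).
$$

Let $S_\ell$ be the contribution of the terms $\ell$, and let $H(u_0,\dots,u_N)$ be the average of $e^{S_\ell}$ over all angles. The first argument of each $\ell$ is a sum of gaps, so $H$ is defined for all $u_k\in[0,\infty]$.

For $F\in\mathbb C[L^{\pm1}][[s,P]]$ define
$$
\langle F\rangle=\exp\Big(-\frac{2s}L\partial_P^2\Big)F\,\Big|_{P=0},\qquad\text{so that}\qquad\langle e^{PX}\rangle=e^{-2sX^2/L}.
$$
Up to exponentially small terms at each order in $s$, we then have
$$
Z_N=e^{-sLN(N+1)/6}L^{-N}\langle W\rangle,\qquad W=N!\int_{\sum u_k=L}H(u)\,e^{\sum_ku_k\varepsilon_k}\,du, \tag{5.2}
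$$
where $\varepsilon_k=kP+2sk^2$. Let $W^0$ denote $W$ with $H$ replaced by $1$. Then (5.2) with $W^0$ gives $T_N$ exactly.

### 5.2 Separating the long gaps

The angular averages of $e^{|\ell(x,\theta)|/4}$ are bounded uniformly in $x\ge0$. By Hölder's inequality, the angular average of $|e^{S_\ell}|$ is therefore bounded.

Let $\Theta_k$ be the operation of setting $u_k=\infty$. For $u_k\ge1$, each term of $S_\ell$ containing $u_k$ is $O(e^{-u_k})$. Hence $(1-\Theta_k)H=O(e^{-u_k})$, uniformly in the other gaps.

For $J\subset\{0,\dots,N\}$ put
$$
H_J=\prod_{k\in J}(1-\Theta_k)\prod_{k\notin J}\Theta_k\,H,\qquad u_J=\sum_{k\in J}u_k .
$$
Then $H=\sum_JH_J$ and $H_\emptyset=1$. The function $H_J$ depends only on the gaps in $J$. Applying the estimate above to the largest of them gives $H_J=O(e^{-u_J/(N+1)})$.

Take the polydisc so small that all $|\varepsilon_k|\le1/(4N+4)$. The full set $J$ then makes an exponentially small contribution to $W$. For any other $J$, integrate over the gaps outside $J$, whose sum is $M=L-u_J$. This gives
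$$
\sum_{k\notin J}e^{M\varepsilon_k}\prod_{l\notin J,\ l\ne k}\frac1{\varepsilon_k-\varepsilon_l}.
$$
This expression is entire in the $\varepsilon_k$, with Taylor coefficients polynomial in $M$. For real $M$ of either sign it is bounded by $|M|^{N-|J|}e^{|M|\max|\varepsilon_k|}$. Dropping the restriction $u_J\le L$ therefore causes an exponentially small error, uniformly in the polydisc.

After dropping it, $W$ is replaced by
$$
\widehat W=\sum_{k=0}^Ne^{L\varepsilon_k}I_k(P),\qquad I_k=N!\sum_{J\not\ni k}\ \prod_{l\notin J,\ l\ne k}\frac1{\varepsilon_k-\varepsilon_l}\int H_J\prod_{l\in J}e^{u_l(\varepsilon_l-\varepsilon_k)}du_l, \tag{5.3}
$$
where each $u_l$ runs over $[0,\infty)$. The function $\widehat W$ is holomorphic in $(s,P)$, and its Taylor coefficients are polynomials in $L$. By Cauchy's estimates, (5.2) with $\widehat W$ in place of $W$ gives exactly $\widehat Z_N$.

### 5.3 Reduction to the complex Selberg integral

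Under the shift $P\to P-4sk$, the difference $\varepsilon_l-\varepsilon_k$ becomes $(l-k)P+2s(l-k)^2$. Hence $\Pi(P^2)\,I_k(P-4sk)$ is holomorphic, where
$$
\Pi(P^2)=\prod_{m=1}^N(P^2-4m^2s^2).
$$

Now let $s<0$, and let $P$ be real with $|P|<2|s|$. All the shifted differences are then negative, and each denominator in (5.3) may be written as an integral over $u_l\ge0$. Since $\sum_{J\not\ni k}H_J=\Theta_kH$, we get
$$
I_k(P-4sk)=N!\int\Theta_kH\ \prod_{l\ne k}e^{u_l[(l-k)P+2s(l-k)^2]}\,du_l .
$$

This describes the gas on the infinite cylinder obtained by opening the gap $u_k$. The Green function is now $-|x|+\ell(|x|,\theta)$, there is an extra factor $e^{P\sum x_a}$, and exactly $k$ particles have $x_a<0$. Indeed, the gap $u_l$ separates $|l-k|$ particles from the origin.

Summing over $k$ removes the restriction on the $x_a$. In the variables $y_a=e^{-x_a+i\theta_a}$,
$$
I(P):=\sum_kI_k(P-4sk)=\int_{\mathbb C^N}\prod_{a<b}|y_a-y_b|^{-4s}\prod_a|y_a|^{-2-2s-P}\,|1-y_a|^{4Ns}\,\frac{d^2y_a}{2\pi}.
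$$

We use the formula of Dotsenko–Fateev and Aomoto [11, 12]. Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. For $\lambda,\mu,\rho>0$ with $\lambda+\mu+2(N-1)\rho<1$, it states that
$$
\int_{\mathbb C^N}\prod_{a<b}|y_a-y_b|^{4\rho}\prod_a|y_a|^{2\lambda-2}|1-y_a|^{2\mu-2}\frac{d^2y_a}\pi=N!\prod_{j=0}^{N-1}\frac{\gamma((j+1)\rho)\,\gamma(\lambda+j\rho)\,\gamma(\mu+j\rho)}{\gamma(\rho)\,\gamma(\lambda+\mu+(N-1+j)\rho)}.
$$
In our case $\rho=-s$, $\lambda=-s-P/2$ and $\mu=1+2Ns$, and the conditions hold. Using $\gamma(-x)=1/\gamma(1+x)=-g(x)/x$, we find
$$
\Pi(P^2)I(P)=c_Ns^N\prod_{m=1}^N\frac{g(ms)\,g(ms+P/2)\,g(ms-P/2)}{g(s)\,g((N+m)s)}=c_Ns^N\,\Phi_N(P^2), \tag{5.4}
$$
with $c_N=2^N(2N)!/N!$. By analyticity this holds near $(s,P)=(0,0)$.

Let $I^0$ be the analogue of $I$ for $W^0$. It consists of the terms $J=\emptyset$ in (5.3), which are homogeneous of degree $-N$ in $(s,P)$. All other terms have higher order. The lowest order of (5.4) thus gives $\Pi(P^2)I^0(P)=c_Ns^N$.

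### 5.4 Completing the proof

Let $O=8s\big(\partial_L-\frac1{2L}\big)$. Testing on $F=e^{PX}$ verifies the two rules
$$
O\langle F\rangle=\big\langle(P^2+8s\partial_L)F\big\rangle,\qquad\big\langle e^{L\varepsilon_k}F(P)\big\rangle=\big\langle F(P-4sk)\big\rangle .
$$
The operator $P^2+8s\partial_L$ multiplies the $k$-th term of $\widehat W$ by $(P+4sk)^2$. After $\Pi(O)$ is applied, each term is therefore holomorphic by itself, and the second rule may be applied to it. This gives
$$
\Pi(O)\langle\widehat W\rangle=\langle\Pi(P^2)I(P)\rangle=c_Ns^N\,\Phi_N(O)\,1=\Phi_N(O)\,\Pi(O)\langle W^0\rangle .
$$

The lowest term of $\Pi(O)$ in $s$ is $(8s)^N(\partial_L-\frac1{2L})^N$. It is injective on Laurent polynomials, since $(\partial_L-\frac1{2L})L^j=(j-\frac12)L^{j-1}$. We may therefore cancel $\Pi(O)$, and obtain
$$
\langle\widehat W\rangle=\Phi_N(O)\langle W^0\rangle.
$$
Conjugation by the prefactor in (5.2) turns $O$ into $\mathcal O_N$. This proves (3.6). ∎

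## 6 Proving Theorem 1

### 6.1 The case $N=\frac12$

Equation (3.4) with $k=0$ gives $\nabla Z_{1/2}=0$. By (B), $Z_{1/2}$ is independent of $\tau$. Its degree zero part is therefore $T_{1/2}=1$.

Since $\mathcal O_{1/2}\,1=s^2$, Lemma 2 gives $Z_{1/2}=\Phi_{1/2}(s^2)$. Finally,
$$
v_r(\tfrac12,\tfrac12)=\sigma_r(\tfrac12)-\sigma_r(-\tfrac12)-\tfrac12=2^{-r}-\tfrac12,
$$
which proves (3.1).

### 6.2 The case $N=\frac32$

The first two equations (3.4) now close. They read $\nabla\psi_0=4s\psi_1$ and $\nabla\psi_1=\frac{45}4s\,\mathcal G_4\psi_0$, so
$$
\nabla^2Z_{3/2}=45s^2\,\mathcal G_4\,Z_{3/2}. \tag{6.1}
$$
We have $\widehat{\mathcal G}_4=\pi^2\tau_2^4/45$, and $\nabla^2F=\tau_2^3\,\partial_{\tau_2}^2(\tau_2F)$ for functions of $\tau_2$ alone. Hence $L\widehat Z_{3/2}$ is annihilated by $\partial_L^2-s^2/4$. This operator is homogeneous, so it also annihilates $LT_{3/2}$. It follows that
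$$
T_{3/2}=\frac{e^{sL/2}-e^{-sL/2}}{sL}.
$$

The functions $e^{\pm sL/2}/L$ are eigenfunctions of $\mathcal O_{3/2}$, with eigenvalues $9s^2$ and $s^2$. The corresponding values of $v_r$ are
$$
v_r(\tfrac32,\tfrac32)=(\tfrac32)^r-\tfrac32,\qquad v_r(\tfrac32,\tfrac12)=2(\tfrac32)^r+(\tfrac12)^r-3^r-\tfrac12 .
$$
Lemma 2 then gives
$$
\widehat Z_{3/2}=\frac{\Phi_+e^{sL/2}-\Phi_-e^{-sL/2}}{sL},\qquad\Phi_+=\frac{g(3s/2)}{g(s)^{3/2}},\qquad\Phi_-=\frac{g(3s/2)^2\,g(s/2)}{g(3s)\,g(s)^{1/2}} .
$$

Since $\Phi_\pm(-s)=1/\Phi_\pm(s)$, the series $Z_{3/2}(s)-\Phi_+\Phi_-Z_{3/2}(-s)$ has vanishing Laurent polynomial at every order. It also solves (6.1), which is even in $s$.

Suppose this series is nonzero. Its lowest nonzero coefficient is annihilated by $\nabla^2$, so it is constant by (B). That constant equals its own Laurent polynomial, which is zero. This contradiction proves (3.2).

### 6.3 First order at $N=0$

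Let $\chi_k^{(j)}$ be the coefficient of $s^j$ in $\partial_N\psi_k|_{N=0}$. By (2.3), $\chi_0^{(w)}$ is the left side of (3.3). Lemma 1 gives $\chi_k^{(0)}=0$ and
$$
\nabla\chi_k^{(j)}=-(2k+2)(2k+1)\,\chi_{k+1}^{(j-1)}\quad(j\ge2),\qquad\nabla\chi_k^{(1)}=(2k+1)\,\mathcal G_{2k+2}\quad(k\ge1).
$$
Iterating, we obtain $\nabla^w\chi_0^{(w)}=(-1)^{w-1}(2w-1)!\,\mathcal G_{2w}$. By (B) and (C),
$$
\chi_0^{(w)}=(-1)^{w-1}(w-1)!\,E_w+\text{constant},
$$
and the constant is the coefficient of $L^0$ in $\widehat\chi_0^{(w)}$.

Since $\Phi_0=T_0=1$, Lemma 2 gives, at $N=0$,
$$
\partial_N\widehat Z_N=\partial_NT_N+(\partial_N\Phi_N)(\mathcal O_0)\,1 .
$$
The first term contains only positive powers of $L$, and $\mathcal O_0^j\,1$ is a multiple of $(s/L)^j$. The coefficient of $L^0$ is therefore $\partial_N\Phi_N(0)|_{N=0}$.

For odd $r\ge3$ the Bernoulli number $\sigma_r'(0)$ vanishes, so $\partial_Nv_r(0,0)=-1$. The constant is thus $-2\zeta(w)/w$ for odd $w$ and zero for even $w$. This proves (3.3). ∎

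## 7 Proving Theorem 2

### 7.1 Independence of $\tau$

Take the couplings (2.4) with arbitrary positive integers $N_i$. Let $U_{ik}$ be the integral of $e^S\sum f_2(z_{ab})$, summed over unordered pairs of particles with one in layer $i$ and one in layer $k$. By (4.1),
$$
\nabla Z=-s\Big(2\sum_{i=1}^nU_{ii}-\sum_{i=1}^{n-1}U_{i,i+1}\Big). \tag{7.1}
$$

For $a$ in layer $i$ and $b$ in layer $i+1$, the derivative $\partial_a+\partial_b$ leaves $z_{ab}$ fixed. Hence
$$
\int f_1(z_{ab})\,(\partial_a+\partial_b)\,e^S=0,
$$
with the same justification as in section 4.3.

Put $\epsilon_{ab}=\pm1$ if the layer of $b$ is that of $a$ plus or minus one, and $\epsilon_{ab}=0$ otherwise. Summing the last equation over all such pairs gives
$$
\int e^S\sum_a\sum_{\{b,b'\}\not\ni a}\big(\epsilon_{ab}A_{ab'}+\epsilon_{ab'}A_{ab}\big)f_1(z_{ab})f_1(z_{ab'})=0,
$$
where $b\ne b'$.

Consider a triple of particles with two in layer $i$ and one in layer $i\pm1$. The coefficient in parentheses equals $\pm2$, whichever of the three plays the role of $a$. For every other triple it vanishes.

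We may therefore apply (4.2) to each triple. Counting the triples which contain a given pair, with $N_0=N_{n+1}=0$, gives
$$
\sum_{i=1}^n(N_{i+1}-N_{i-1})\,U_{ii}-\sum_{i=1}^{n-1}(N_{i+1}-N_i)\,U_{i,i+1}=0. \tag{7.2}
$$

By section 2.2, equations (7.1) and (7.2) remain valid for $N_i=i/n$, $1\le i\le n$. There $U_{nn}$ vanishes, because it is divisible by $N_n(N_n-1)$. The left side of (7.2) is then $1/n$ times the bracket in (7.1). Hence $\nabla Y_n=0$, and $Y_n$ is constant by (B). Since this holds for all $n$, each $F_{w,m}$ is constant.

### 7.2 The top loop order

By (2.5), the coefficient of a connected graph contains no power of $n$ below $n^{1-V}$. Connected graphs in $F_{w,m}$ thus have $V\ge2m$, and so at most $w-2m+1$ loops. Those with $V=2m$ have coefficient $Q_\Gamma'(0)/\operatorname{Sym}\Gamma$.

Let $\Gamma$ consist of two vertices joined by two paths of length $m$ and by $\nu=w-2m\ge1$ further edges. It has $2m$ vertices. We must show that $Q'_\Gamma(0)\ne0$.

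Extend the tridiagonal matrix $A$ to all integer indices. Let $X$ be diagonal with $X_{xx}=x$, and put $K=A(XA)^{m-1}$. Then $K_{xy}$ is the weighted sum over the interior labels of a path from $x$ to $y$. Define the polynomials
$$
u(x)=xK_{xx},\qquad\kappa(x)=K_{x,x-1}.
$$

In $Q_\Gamma(n)$, allow the interior labels of the two paths to be arbitrary integers. A path reaching a label $\le0$ passes through $0$ and contributes nothing. A path reaching $n+1$ uses the label $n$ at least twice, counting its endpoints. Such terms sum to a polynomial divisible by $n^2$. Hence
$$
Q_\Gamma(n)\equiv\sum_{x=1}^n\Big[2^\nu u(x)^2+2(-1)^\nu x(x-1)\kappa(x)^2\Big]\pmod{n^2}. \tag{7.3}
$$

To relate the two terms, write $XA=2X-R_+-R_-$ with $(R_\pm)_{xy}=x\,\delta_{y,x\pm1}$. Direct multiplication gives $[X-R_\pm,XA]=\pm XA$. Since $XK=(XA)^m$, it follows that
$$
[X-R_\pm,XK]=\pm m\,XK.
$$
The $(x,x)$ entry for the upper sign, and the $(x,x-1)$ entry for the lower sign, give
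$$
x(x+1)\kappa(x+1)-x(x-1)\kappa(x)=-m\,u(x),\qquad u(x)-u(x-1)=-(m+1)\kappa(x).
$$
These relations make the following sum telescope:
$$
\sum_{x=1}^n\Big[m\,u(x)^2+(m+1)\,x(x-1)\kappa(x)^2\Big]=-n(n+1)\,\kappa(n+1)\,u(n)\equiv0\pmod{n^2}. \tag{7.4}
$$

The polynomial $u$ is real, vanishes at $0$, and has leading term $\binom{2m}mx^m$. Reversing the signs of all labels shows that $u(-x)=(-1)^mu(x)$. So $u^2$ is a combination of powers $x^{2j}$ with $j\ge1$.

The coefficient of $n$ in $\sum_{x=1}^nx^{2j}$ is the Bernoulli number
$$
B_{2j}=-\pi\int_0^\infty\frac{(it)^{2j}}{\sinh^2\pi t}\,dt .
$$
Combining this with (7.3) and (7.4), we find
$$
Q_\Gamma'(0)=-\pi\Big(2^\nu-(-1)^\nu\frac{2m}{m+1}\Big)\int_0^\infty\frac{u(it)^2}{\sinh^2\pi t}\,dt .
$$
The bracket is positive for $\nu\ge1$, and $u(it)^2=(-1)^m|u(it)|^2$. Hence $Q_\Gamma'(0)\neq0$.

This graph occurs in $F_{w,m}$, but in no $F_{w,m'}$ with $m'>m$. The identities are therefore linearly independent. ∎

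## 8 Discussion

The identities for $D_4$, $D_5$, $D_{3,1,1}$ and $D_{2,2,1}$ are the first members of families which continue to all weights. The zeta values in these families come from a single complex Selberg integral, so no Laurent polynomial of an individual graph has to be computed.

Lemma 1 also gives relations of nonzero modular weight. For $N=d-\frac12$ with $d$ a positive integer, the first $d$ equations (3.4) close. They yield a linear differential equation of order $d$ for $Z_N$, of which (6.1) is the case $d=2$. Its Taylor coefficients are identities between modular graph forms.

Two questions remain open. First, we have evaluated the constant $Y_n(s)$ only for $n\le2$. We conjecture that
$$
Y_n(s)=\prod_{i=1}^{n-1}\frac{g(is/n)}{g(s)^{i/n}},
$$
which is (3.1) when $n=2$. A proof would probably require a higher rank version of Lemma 2. Second, our families do not contain all identities, as the weight six list in [5] already shows. We do not know whether other Coulomb gases account for the rest.

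## A Graphs of weight at most five

The table lists all graphs without bridges up to weight five. The symbol $\vee$ joins two graphs at a vertex, and $\sqcup$ is the disjoint union. In both cases the modular graph function is the product.

| Graph | Valences | Sym | Graph | Valences | Sym |
|---|---|---|---|---|---|
| $E_2$ | 2,2 | 4 | $D_{3,1,1}$ | 4,4,2 | 12 |
| $D_3$ | 3,3 | 12 | $D_{2,2,1}$ | 4,3,3 | 8 |
| $E_3$ | 2,2,2 | 6 | $C_{3,1,1}$ | 3,3,2,2 | 4 |
| $D_4$ | 4,4 | 48 | $C_{2,2,1}$ | 3,3,2,2 | 4 |
| $C_{2,1,1}$ | 3,3,2 | 4 | $E_5$ | 2,2,2,2,2 | 10 |
| $E_4$ | 2,2,2,2 | 8 | $E_2\vee D_3$ | 5,3,2 | 12 |
| $E_2\vee E_2$ | 4,2,2 | 8 | $E_2\sqcup D_3$ | 3,3,2,2 | 48 |
| $E_2\sqcup E_2$ | 2,2,2,2 | 32 | $E_2\vee E_3$ | 4,2,2,2 | 4 |
| $D_5$ | 5,5 | 240 | $E_2\sqcup E_3$ | 2,2,2,2,2 | 24 |

## References

[1] E. D'Hoker, M. B. Green, Ö. Gürdoğan and P. Vanhove, *Modular graph functions*, Commun. Number Theory Phys. 11 (2017) 165, arXiv:1512.06779.

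[2] E. D'Hoker, M. B. Green and P. Vanhove, *On the modular structure of the genus-one Type II superstring low energy expansion*, JHEP 08 (2015) 041, arXiv:1502.06698.

[3] E. D'Hoker, M. B. Green and P. Vanhove, *Proof of a modular relation between 1-, 2- and 3-loop Feynman diagrams on a torus*, arXiv:1509.00363.

[4] E. D'Hoker and M. B. Green, *Identities between modular graph forms*, J. Number Theory 189 (2018) 25, arXiv:1603.00839.

[5] E. D'Hoker and J. Kaidi, *Hierarchy of modular graph identities*, JHEP 11 (2016) 051, arXiv:1608.04393.

[6] J. E. Gerken, *Basis decompositions and a Mathematica package for modular graph forms*, J. Phys. A 54 (2021) 195401, arXiv:2007.05476.

[7] F. Brown, *A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals*, arXiv:1708.03354.

[8] J. E. Gerken, A. Kleinschmidt and O. Schlotterer, *All-order differential equations for one-loop closed-string integrals and modular graph forms*, arXiv:1911.03476; *Generating series of all modular graph forms from iterated Eisenstein integrals*, arXiv:2004.05156.

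[9] E. Claasen and M. Doroudiani, *From modular graph forms to iterated integrals*, arXiv:2502.05531.

[10] A. Basu, *Algebraic identities between families of (elliptic) modular graphs*, arXiv:2212.13464.

[11] Vl. S. Dotsenko and V. A. Fateev, *Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$*, Nucl. Phys. B 251 (1985) 691.

[12] K. Aomoto, *On the complex Selberg integral*, Quart. J. Math. Oxford 38 (1987) 385.

[13] M. Goulian and M. Li, *Correlation functions in Liouville theory*, Phys. Rev. Lett. 66 (1991) 2051.

[14] G. Felder and A. Varchenko, *Integral representation of solutions of the elliptic Knizhnik–Zamolodchikov–Bernard equations*, arXiv:hep-th/9502165.

[15] M. R. Gaberdiel and S. Lang, *Modular differential equations for torus one-point functions*, arXiv:0810.0106.

[16] F. Atai and E. Langmann, *Exact solutions by integrals of the non-stationary elliptic Calogero–Sutherland equation*, arXiv:1908.00529.

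[17] D. Zagier and F. Zerbini, *Genus-zero and genus-one string amplitudes and special multiple zeta values*, arXiv:1906.12339.

[18] E. D'Hoker and M. B. Green, *Absence of irreducible multiple zeta-values in melon modular graph functions*, arXiv:1904.06603.

[19] F. Zerbini, *Single-valued multiple zeta values in genus 1 superstring amplitudes*, arXiv:1512.05689.

[20] A. Weil, *Elliptic Functions according to Eisenstein and Kronecker*, Springer, 1976.
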